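\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\br}{{\mathbb{R}}}
\newcommand{\bc}{{\mathbb{C}}}
\newcommand{\bbc}{{\bar{\mathbb{C}}}}
\newcommand{\bt}{{\mathbb{T}}}
\newcommand{\fe}{{\mathfrak{e}}}
\newcommand{\ca}{{\mathcal{A}}}
\newcommand{\ce}{{\mathcal{E}}}
\newcommand{\css}{{\mathcal{S}}}
\renewcommand{\l}{\lambda}
\newcommand{\oo}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\kk}{\varkappa}
\newcommand{\bsl}{\setminus}
\newcommand{\pt}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
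\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Blaschke-type criterion on Denjoy domains]
{A necessary and sufficient Blaschke-type condition for analytic functions on Denjoy domains. Applications to finite-band sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golinskii--Kupin \cite{gk} found a Blaschke-type condition for the zeros of analytic functions of finite order outside a finite union of real intervals. We replace it by a condition which is both necessary and sufficient. It holds outside an arbitrary compact subset of the line, with constants independent of the set, and is stated in terms of the Green functions of finite-band covers. For a uniformly perfect set only its own Green function is needed. For a finite-band set the criterion is elementary, and it gives the exact range of exponents in the Golinskii--Kupin inequality.
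\end{abstract}

\maketitle

\section*{Introduction}

Let $\fe\subset\br$ be a compact set, $e\subset\fe$ a nonempty closed subset, and $\oo=\bbc\bsl\fe$. After an affine change of variable we assume that $0\in e$ and $\diam\fe\le1$. Put $d(\l)=\dist(\l,\fe)$, $d_e(\l)=\dist(\l,e)$, and
$$
M(\l)=\frac1{d^p(\l)\,d_e^q(\l)}\,,\qquad p,q\ge0,\quad p+q>0 .
$$
The class $\ca_K$ consists of the functions $f$ analytic in $\oo$ with $|f(\infty)|=1$ and $\log|f|\le KM$. We write $Z_f$ for the sequence of zeros of $f$, with multiplicities. Throughout, $Z$ is a sequence in $\bc\bsl\fe$ with no limit points in $\oo$; repetitions are allowed.

A \emph{finite-band set} is a finite union of nondegenerate compact intervals. If $\fe$ is such a set and $e$ is the set of its endpoints, the main theorem of \cite{gk} says that
\begin{equation}\label{gk}
\sum_{\l\in Z_f}\Big(\frac{d(\l)}{d_e(\l)}\Big)^{\alpha}
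\Big(\frac{d_e(\l)}{1+|\l|}\Big)^{\beta}(1+|\l|)^{\gamma}\le CK,\qquad f\in\ca_K,
\end{equation}
for $\alpha=p+1+\eps$, $\beta=\max\{p+q+\eps,(p+1+\eps)/2\}$ and $\gamma=(p+q-1+\eps)_+$, where $0<\eps<1$ and $C=C(\fe,p,q,\eps)$. Our aim is to find all the restrictions that the growth imposes on the size of $Z_f$, for every $\fe$.

Let $E\subset\br$ be a compact set, regular for the Dirichlet problem. Let $g=g_E$ be the Green function of $\bbc\bsl E$ with pole at infinity, and $\om=\om_E$ the equilibrium measure. For a function $\tau\ge0$ on $E$ put
$$
k(\l,x)=\int_{|\l-x|}^\infty\frac{ds}{s\,g^2(x+is)}\,,\qquad
\Theta(\l)=\int_E k(\l,x)\,g(x+i\tau(x))\,d\om(x),
$$
and call $\css(E,\tau)=\{\l\in\bc\bsl E:\Theta(\l)\le1\}$ the \emph{star} of the pair $(E,\tau)$. Our Blaschke-type condition is
\begin{equation}\label{B}
\sum_{\l\in Z\cap\css(E,\tau)}g_E(\l)\le K\,\ce(E,\tau),\qquad
\ce(E,\tau):=\int_E M(x+i\tau(x))\,d\om_E(x).
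\end{equation}
The pair $(E,\tau)$ is a \emph{finite-band cover} of $\fe$ if $E\supset\fe$ is a finite-band set and $\tau\ge0$ is a $1$-Lipschitz function on $\br$, positive on $\fe$ and zero off $E$.

\begin{theorem}\label{t1}
There is a constant $C$, depending only on $p$ and $q$, such that for all $\fe$ and $e$ the following holds.
\begin{itemize}
\item[(i)] If $f\in\ca_K$, then $Z_f$ satisfies \eqref{B}, with $CK$ in place of $K$, for every finite-band cover.
\item[(ii)] If $p>0$ and $Z$ satisfies \eqref{B} for every finite-band cover, then $Z\subset Z_f$ for some $f\in\ca_{C(K+1)}$.
\end{itemize}
\end{theorem}

The set $\fe$ is \emph{uniformly perfect} if ${\rm cap}(\fe\cap[x-s,x+s])\ge c_0s$ for $x\in\fe$ and $0<s\le\diam\fe$; see \cite{po}. Finite-band sets, homogeneous sets and the Cantor ternary set are examples. For such sets there is no need to vary $E$.

\begin{theorem}\label{t2}
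Let $\fe$ be uniformly perfect, $\diam\fe=1$. Theorem \ref{t1} remains true, with $C=C(p,q,c_0)$, if the finite-band covers are replaced by the pairs $(\fe,\tau)$, where $\tau:\fe\to(0,1]$ is $1$-Lipschitz, and if $Z\subset\{|\l|\le3\}$ in {\rm(ii)}. When $\fe$ is a finite-band set, this form of {\rm(ii)} holds also for $p=0$, with $C=C(q,\fe)$.
\end{theorem}

The restriction $|\l|\le3$ concerns finitely many points, and these can always be added to a zero set at the cost of a larger $K$. In the setting of \cite{gk} everything becomes explicit.

\begin{corollary}\label{c1}
Let $\fe$ be a finite-band set of diameter $1$, and $e$ the set of its endpoints. Then $Z\subset Z_f$ for some $f\in\bigcup_K\ca_K$ if and only if there is $K$ such that, for all $1$-Lipschitz $\tau:\fe\to(0,1]$,
\begin{equation}\label{fb1}
\sum_{\l\in Z(\tau)}\frac{d(\l)}{\sqrt{d_e(\l)}}\le
K\int_\fe\frac{dx}{\tau^p\,(d_e+\tau)^q\sqrt{d_e}}\,,
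\end{equation}
where $Z(\tau)$ consists of the points $\l\in Z$ with
\begin{equation}\label{fb2}
\int_\fe\frac{|\l-x|+d_e(x)}{|\l-x|^2}\,
\frac{\tau(x)\,dx}{\sqrt{d_e(x)(d_e(x)+\tau(x))}}\le1 .
\end{equation}
\end{corollary}

\begin{corollary}\label{c2}
For the same $\fe$ and $e$, inequality \eqref{gk} holds with $C$ independent of $f$ and $K$ if and only if
$$
\alpha>p+1\ \ (\alpha\ge1\text{ when }p=0),\qquad \beta>p+q,\qquad \beta\ge\tfrac12,\qquad \gamma<p+q .
$$
\end{corollary}

So the threshold $(p+1)/2$ for $\beta$ in \cite{gk} can be lowered to $1/2$, which is a gain when $p>0$ and $p+2q<1$. For $p>1$ the criterion is purely metric, whatever the set $\fe$.

\begin{corollary}\label{c3}
Let $p>1$. Both parts of Theorem \ref{t1} hold with \eqref{B} replaced by
\begin{equation}\label{W}
\#\{\z\in Z:|\z-\l|<d(\l)/8\}\le KM(\l),\qquad \l\in\bc\bsl\fe .
\end{equation}
\end{corollary}

\begin{remark}
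(a) One cannot ask for $Z=Z_f$ in (ii). If $\fe=\{0\}$, $p=1$ and $q=0$, then $\{1/n\}$ is a part of a zero set, but by Lindel\"of's theorem it is not a zero set.

(b) For general $\fe$ one needs $p>0$ in (ii). Let $\fe$ be the Cantor set, $e=\{0\}$, $p=0$, $q=1$. Functions of $\ca_K$ are analytic across $\fe\bsl e$, so their zeros cannot tend to $1$. But every sequence tending to $1$ with $\sum g_\fe(\l)<\infty$ satisfies \eqref{B}, since the proof of (i) applies to Riesz measures of subharmonic functions.

(c) Theorem \ref{t2} fails for $\fe=[0,1/2]\cup\{1\}$, since the zeros may tend to $1$, where $g_\fe$ does not vanish.
\end{remark}

The theorem of \cite{gk} rests on a result for the disk by Borichev--Golinskii--Kupin \cite{bgk}, later refined in \cite{bgk2}. For $q=0$, Favorov--Golinskii \cite{fg} treated $r$-convex compact sets, among them all compact subsets of the line, with the weight $d^{p+1+\eps}$ near the set. These are necessary conditions only. The operator inequality of \cite{gk} was improved by Hansmann \cite{ha}, and we do not discuss it.

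Criteria for zero subsets in general domains are due to Khabibullin and his coauthors \cite{kh,kk}. They test a sequence against all Jensen potentials, or against the Green functions of general subdomains. Section \ref{s4} follows their duality scheme. What is new here is the reduction of such tests to the explicit inequalities \eqref{B}. The form of \eqref{B} is modelled on Korenblum's stars and entropy \cite{ko}, and $\Theta$ is a relative of the Beurling--Dahlberg integral for minimal thinness. The special role of $p=1$ is familiar from Matsaev \cite{ma} and Hayman--Korenblum \cite{hk}.

We write $z=x+iy$, $B(z,r)$ for an open disk, and $dA$ for area. ``Symmetric'' refers to the reflection in $\br$. Green functions are extended by zero. The relations $\ls$ and $\asymp$ hide constants which depend only on $p,q$ and, in the setting of Theorem \ref{t2}, on $c_0$.

\section{Green functions of Denjoy domains}\label{s1}

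In this section $E\subset\br$ is a regular compact set, and all constants are absolute. For $y>0$ we have $\pt_yg(z)=\int y|z-t|^{-2}d\om(t)$. So $g(x+iy)$ increases with $y$, while $g(x+iy)/y$ decreases by the Herglotz representation. Hence
\begin{equation}\label{g1}
\om([x-y,x+y])\le2y\,\pt_yg(x+iy)\le2g(x+iy).
\end{equation}
We use monotonicity and Harnack's inequality freely. They give, for instance, $g\ls g(x+ir)$ in $B(x,r)$. If $[x-s,x+s]\subset E$, odd reflection shows that $g(z)\asymp|{\rm Im}\,z|\,g(x+is)/s$ in $B(x,s/2)$. Therefore
\begin{equation}\label{g2}
\om'\asymp\frac{g(x+is)}s\ \text{ on }\br\cap B(x,s/2),\qquad
|\nabla g|\gs\frac{g(x+is)}s\ \text{ in }B(x,s/2)\bsl\br .
\end{equation}

For a $1$-Lipschitz function $h\ge0$ on $\br$ which vanishes off $E$, put
$$
T(E,h)=\{x+iy:\ x\in E,\ |y|\le h(x)\}.
$$
The Green function $G$ of its complement, with pole at infinity, also increases with $|y|$. To see this, apply the minimum principle to $G(x+iy)-G(x+i(2t-y))$ in $\{y>t\}\bsl T(E,h)$, for $t>0$.

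The first lemma is a form of the boundary Harnack principle. The argument is that of De Silva--Savin \cite{ds}.

\begin{lemma}\label{lc}
Let $T=T(E,h)$, $x_0\in\br$, $r>0$, $r\ge h(x_0)$, $B=B(x_0,10r)$ and $B'=B(x_0+5ir,r)$. Let $\phi,\Phi\ge0$ be symmetric functions in $B\bsl T$, with $\phi$ subharmonic, $\Phi$ superharmonic, and $\limsup(\phi-\Phi)\le0$ at the points of $B\cap\pt T$. If $\sup\phi\le c\inf_{B'}\Phi$, where $c$ is a small absolute constant, then $\phi\le\Phi$ in $B(x_0,r)\bsl T$.
\end{lemma}

\begin{proof}
Fix $x_1\in(x_0-r,x_0+r)$. Put $t(z)=|y|-h(x)$, $r_n=2^{-n}r$, and
$$
Q_n=\{z\notin T:|x-x_1|<r_n,\ t(z)<r_n\},\qquad Q_n'=Q_n\cap\{t\ge br_n\}.
$$
We claim that, for suitable absolute $a,b\in(0,1/10)$, a positive multiple $w$ of $\Phi-\phi$ satisfies
\begin{equation}\label{ind}
w\ge a^n\ \text{ in }Q_n',\qquad w\ge-a^{n+1}\ \text{ in }Q_n,\qquad n\ge0 .
\end{equation}
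Assume this for some $n$. Apply the mean value inequality to $w+a^{n+1}\ge0$ along a vertical chain of boundedly many disks of radius $\asymp br_n$. This gives $w+a^{n+1}\ge c_1a^n$ in $Q'_{n+1}$, with $c_1$ independent of $b$. Take $a\le c_1/2$. Next, $w_-$ extended by zero to $T$ is subharmonic, and it vanishes in $Q_n'$. Averaging over disks of radius $r_n/4$, we get $w_-\le Cb\,a^{n+1}$ in $Q_{n+1}$. Take $b\le a/C$. Then \eqref{ind} holds for $n+1$.

A chain of disks also gives $\Phi\ge c(b)\inf_{B'}\Phi$ in $Q_0'$, so \eqref{ind} holds for $n=0$ if $c$ is small. By \eqref{ind}, $w\ge0$ in $Q_0\cap\{x=x_1\}$, and the lemma follows.
\end{proof}

Take $h=0$, and let one of the two functions be a multiple of $g$. We obtain
\begin{equation}\label{bh}
\frac{\phi}{g}\ls\frac{\sup_B\phi}{g(x_0+ir)}\,,\qquad
\frac{\Phi}{g}\gs\frac{\inf_{B'}\Phi}{g(x_0+ir)}\qquad\text{in }B(x_0,r)\bsl E,
\end{equation}
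for symmetric $\phi,\Phi\ge0$ in $B\bsl E$, where $\Phi$ is superharmonic, and $\phi$ is subharmonic and tends to zero at $E$.

\begin{lemma}\label{lk}
The Green function $G_E$ of $\bbc\bsl E$ satisfies
$$
G_E(\l,\z)\ls g(\l)\,g(\z)\,k(\l,x_0),\qquad x_0\in\br,\quad|\z-x_0|\le|\l-x_0|/10 .
$$
\end{lemma}

\begin{proof}
Let $r=|\l-x_0|$ and $H=G_E(\cdot,\z)+G_E(\cdot,\bar\z)$. Let $m$ be the minimum of $H/g$ on the arc $\{x_0+re^{i\vartheta}:\pi/4\le\vartheta\le3\pi/4\}$. In the annulus $r/4<|z-x_0|<4r$ the function $H$ is subharmonic, and $H\ls(r/|y|)^Cm\,g(x_0+ir)$ by Harnack's inequality. The Hardy--Littlewood mean value inequality for a small power of $H$ gives $H\ls m\,g(x_0+ir)$ for $r/2<|z-x_0|<2r$. By \eqref{bh} near $x_0\pm r$, and Harnack's inequality elsewhere, $H(\l)\ls m\,g(\l)$.

The function $v=\min(H,mg)$ is the Green potential of a measure $\sigma$, and $\int g\,d\sigma=v(\infty)=2g(\z)$. Hence
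$$
\int g^2|\nabla(v/g)|^2dA\le\int|\nabla v|^2dA=2\pi\int v\,d\sigma\le4\pi m\,g(\z).
$$
The first inequality is an identity for functions in $C_0^\infty(\bc\bsl E)$, and it extends to potentials of finite energy by Fatou's lemma. Along each ray from $x_0$ through the arc, $v/g$ goes from $m$ on the arc to $0$ at infinity. By the Cauchy--Schwarz inequality the left-hand side is $\gs m^2/k(\l,x_0)$. So $m\ls g(\z)k(\l,x_0)$.
\end{proof}

The last lemma is an estimate of Wiener--Maz'ya type.

\begin{lemma}\label{lw}
Let $w\ge0$ be symmetric and superharmonic in $V=B(x_0,10r)\bsl E$, $x_0\in\br$. Let $w\ge g$ in $U\bsl E$, where $U\subset B(x_0,r)$ is open and symmetric. Put $s(t)=\dist(t,\bc\bsl U)$. Then
$$
\frac wg\gs\frac1{g^2(x_0+ir)}\int_Eg(t+is(t))\,d\om(t)\qquad\text{in }B(x_0,r)\bsl E .
$$
\end{lemma}

\begin{proof}
Let $G$ be the Green function of $V$, and $H(z,\z)=G(z,\z)+G(\bar z,\z)$. We have $H\gs1$ on $B'\times B'$. Applying \eqref{bh} in each variable, we get
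$$
H(z,\z)\gs g(z)g(\z)/g^2(x_0+ir),\qquad z,\z\in B(x_0,r)\bsl E .
$$
Let $F\subset U\bsl\br$ be a symmetric finite union of closed squares, and $R$ the balayage of $g$ onto $F$ in $V$. Then $R\le w$, $R=g$ on $F$, and $R$ is the potential of a symmetric measure $\sigma$ on $F$. Also $2\pi\int g\,d\sigma=\int_V|\nabla R|^2dA\ge\int_F|\nabla g|^2dA$. Letting $F$ increase, we find that $w/g\gs g^{-2}(x_0+ir)\int_U|\nabla g|^2dA$ in $B(x_0,r)\bsl E$. Finally,
$$
\int_U|\nabla g|^2dA\ge\int_Ed\om(t)\int_{|x-t|<y<s(t)/2}\pt_yg(z)\,\frac{y\,dA(z)}{|z-t|^2}\,.
$$
By Harnack's inequality for $\pt_yg$, the inner integral is at least a constant times $\int_0^{s(t)/2}\pt_yg(t+iy)\,dy\ge g(t+is(t))/2$.
\end{proof}

\section{Necessity of the Blaschke-type condition}\label{s2}

The pairs $(E,\tau)$ in Theorems \ref{t1} and \ref{t2} satisfy
\begin{equation}\label{th}
g(x+is)\le\kk\,\om([x-s,x+s]),\qquad x\in E,\quad 0<s\le\tau(x).
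\end{equation}
For a finite-band cover this follows from \eqref{g2}, with an absolute $\kk\ge1$. For uniformly perfect $E=\fe$ it holds for all $s\le1$, with $\kk=\kk(c_0)$. Indeed, let $z_0=x+is/2$. The capacity bound for $\fe\cap[x-s/4,x+s/4]$ shows that, on the circle $|z-z_0|=s/8$, we have $G_\fe(z,z_0)\ls1$, while the harmonic measure of $[x-s,x+s]$ in $\oo$ is $\gs1$. The maximum principle then compares these two functions at infinity.

By \eqref{g1} and \eqref{th},
\begin{equation}\label{th2}
s^{-1/(2\kk)}g(x+is)\quad\text{increases for }0<s\le\tau(x).
\end{equation}

\medskip\noindent
{\it Proof of part {\rm(i)} of Theorems \ref{t1} and \ref{t2}.}
First we check that
\begin{equation}\label{far}
|\l-x|\gs\tau(x),\qquad\l\in\css(E,\tau),\quad x\in E .
\end{equation}
Let $s=|\l-x|\le\tau(x)/2$. For $t\in E$ with $|t-x|\le s$ we have $k(\l,t)\gs g^{-2}(x+is)$ and $g(t+i\tau(t))\gs g(x+i\tau(x))$. By \eqref{th} and \eqref{th2},
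$$
1\ge\Theta(\l)\gs\frac{g(x+i\tau(x))}{g(x+is)}\ge\Big(\frac{\tau(x)}s\Big)^{1/(2\kk)},
$$
which gives \eqref{far}.

Let $\eta>0$ be small; the implied constants below do not depend on it. Put $T=\bigcup_{x\in E}\{|z-x|\le\eta\tau(x)\}$. This compact set contains $E$ and a neighborhood of $\fe$. Let $G$ and $\sigma$ be the Green function and the harmonic measure of $\bbc\bsl T$ at infinity. The Poisson--Jensen formula gives
\begin{equation}\label{pj}
\sum_{\l\in Z_f}G(\l)\le K\int M\,d\sigma .
\end{equation}

By Vitali's lemma there are disjoint closed disks with centers $x_j\in E$ and radii $r_j=\eta\tau(x_j)>0$ such that the disks $B_j=\{|z-x_j|\le5r_j\}$ cover $T\bsl E'$, where $E'=\{x\in E:\tau(x)=0\}$. Let $I_j=E\cap[x_j-r_j,x_j+r_j]$. Since $\sigma$ is the Riesz measure of $G$, and $0\le G\le g$,
$$
\sigma(B_j)\ls g(x_j+ir_j)\ls\om(I_j).
$$
On $E'$ we have $\sigma\le\om$. If $\z\in B_j\cap\pt T$ and $a\in\fe$, then
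$$
|\z-a|\ge\eta\tau(a)\ge r_j-\eta(|\z-a|+5r_j),
$$
so $|\z-a|\ge r_j/2$. It follows that $M(\z)\ls\eta^{-p-q}M(x+i\tau(x))$ for $x\in I_j$. Summing over $j$, we get
\begin{equation}\label{pj2}
\int M\,d\sigma\ls\eta^{-p-q}\,\ce(E,\tau).
\end{equation}

Let $\l\in\css(E,\tau)$. By \eqref{far}, $|\l-x_j|\ge50r_j$ if $\eta$ is small. Lemma \ref{lk} and \eqref{th2} yield
\begin{align*}
g(\l)-G(\l)=\int G_E(\l,\z)\,d\sigma(\z)
&\ls g(\l)\sum_jk(\l,x_j)\,g(x_j+ir_j)\,\om(I_j)\\
&\ls\eta^{1/(2\kk)}g(\l)\,\Theta(\l).
\end{align*}
So we can fix $\eta=\eta(\kk)$ such that $G\ge g/2$ on the star. Now \eqref{pj} and \eqref{pj2} complete the proof.
\hfill$\Box$

\section{Decomposition of test functions}\label{s3}

Put $\delta=d$ if $p>0$, and $\delta=d_e$ if $p=0$. Let $a_z\in\fe$ be a point with $|z-a_z|=\delta(z)$, and let $d\nu=M\delta^{-2}dA$ on $\{\delta>0\}$. Note that
\begin{equation}\label{mm}
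M(z)\le\big(1+|w-z|/\delta(z)\big)^{p+q}M(w).
\end{equation}
A \emph{test function} is a continuous subharmonic function $\phi\ge0$ in $\bc$ which vanishes near $\fe$ and is $O(\log|z|)$ at infinity. The next statement is the heart of the paper.

\begin{proposition}\label{p1}
Let $Z$ satisfy the hypothesis of {\rm(ii)} in Theorem \ref{t1} or in Theorem \ref{t2}, with $p=0$ allowed. Then, for every test function $\phi$,
\begin{equation}\label{J}
\sum_{\l\in Z}\phi(\l)\ls K\int\phi\,d\nu .
\end{equation}
\end{proposition}

We may assume that $Z$ is finite, $\phi\not\equiv0$, and $\phi$ is symmetric (pass to $\phi(z)+\phi(\bar z)$). We shall majorize $\phi$ by a sum of Green functions of growing sets. The construction is used twice: once to reduce $\phi$ to the Green function of the complement of a flat sawtooth, and once to reduce the latter to stars.

\subsection*{A stopping process}
Let $L=p+q+4$. For $x\in\br$ and $y>0$ define a variant of Peetre's maximal function,
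$$
\phi^*(x,y)=\frac1{y^2}\int\phi(w)\Big(1+\frac{|w-x|}y\Big)^{-L}dA(w).
$$
Clearly,
\begin{equation}\label{pe1}
\sup_{B(x,s)}\phi\ls\phi^*(x,s)\le(s/y)^L\phi^*(x,y),\qquad s\ge y .
\end{equation}
For a fixed $A\ge1$ we also have
\begin{equation}\label{pe2}
\int\phi^*(a_z,A\delta(z))\,d\nu(z)\le C(A,p,q)\int\phi\,d\nu .
\end{equation}
This follows from Fubini's theorem. Indeed, $\delta(z)+|w-z|\ge\max\{\delta(w),|w-z|\}$, so by \eqref{mm}
$$
\int\frac{M(z)}{\delta^4(z)}\Big(1+\frac{|w-z|}{\delta(z)}\Big)^{-L}dA(z)
\le\int\frac{M(w)\,dA(z)}{(\delta(z)+|w-z|)^4}\le\frac{2\pi M(w)}{\delta^2(w)}\,.
$$

Fix a finite-band set $E_0\supset\fe$ on which $\phi=0$, and parameters $0\le\theta\le1/8$, $\eps>0$ and $\Lambda>1$. Put $\tau_0=0$, $T_0=E_0$ and $G_0=g_{E_0}$. Given $G_0,\dots,G_{n-1}$, let
\begin{gather*}
\Phi_n=\eps(G_0+\dots+G_{n-1}),\\
\Sigma_n=\{(x,y)\in E_0\times(0,\infty):\ \Phi_n(x+iy)\ge\Lambda\phi^*(x,y)\}.
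\end{gather*}
If $\Sigma_n$ is unbounded, stop and set $N=n$. Otherwise put
$$
\tau_n(t)=\sup_{(x,y)\in\Sigma_n}(y-|t-x|)_+,\quad
E_n=E_0\cup\overline{\{\tau_n>0\}},\quad T_n=T(E_n,\theta\tau_n),
$$
and let $G_n$ be the Green function of $\bbc\bsl T_n$ with pole at infinity.

The sets $\Sigma_n$ and $T_n$ increase, so $\Phi_{n+1}\le2\Phi_n$. The process stops, because $\Phi_n(x+iy)\sim n\eps\log y$ and $\phi^*(x,y)=O(\log y)$ as $y\to\infty$. For $x\in\fe$ and small $y$ we have $\phi^*(x,y)=O(y^{L-2})$, while $\Phi_n(x+iy)/y$ is bounded below. So $\tau_n>0$ on $\fe$. Every component of $E_n$ contains a band of $E_0$. Thus $(E_n,\tau_n)$ is a finite-band cover for $1\le n<N$.

\begin{lemma}\label{lp}
If $\Lambda\ge\Lambda_0(p,q)$, the following holds.
\begin{itemize}
\item[(a)] $\phi\le\Phi_n$ in $B(x,5y)$ for all $(x,y)\in\Sigma_n$. In particular, $\phi\le\Phi_n$ on $T_n$ for $1\le n<N$, and $\phi\le\Phi_N$ in $\bc$.
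\item[(b)] If $a\in E_0$, $y>0$ and $|z-a|\le y$, then
$$
\eps\sum_{1\le n<N,\ \tau_n(a)<y}G_n(z)\ls\Lambda\,\phi^*(a,y).
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on $n$. If $\tau_{n-1}(x)>y$, then $B(x,5y)\subset B(x',5y')$ for some $(x',y')\in\Sigma_{n-1}$, and we are done. Otherwise apply Lemma \ref{lc} with $T=T_{n-1}$, $x_0=x$ and $r=5y$. The function $\Phi_n$ is harmonic off $T_{n-1}$ and majorizes $\phi$ on $T_{n-1}$. Moreover,
$$
\sup_B\phi\ls\phi^*(x,y)\le\Lambda^{-1}\Phi_n(x+iy)\ls\Lambda^{-1}\inf_{B'}\Phi_n .
$$

(b) Let $m$ be the largest index in the sum. Then $(a,y)\notin\Sigma_m$, and $\theta\tau_m\le3y/8$ on $[a-2y,a+2y]$. By monotonicity and Harnack's inequality, the left-hand side is at most $2\Phi_m(z)\ls\Phi_m(a+iy)<\Lambda\phi^*(a,y)$.
\end{proof}

\subsection*{Test functions of moderate growth}
Suppose that, for some $L'\ge1$,
\begin{equation}\label{P}
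\sup_{B(x,s)}\phi\ls\Big(\frac{g_{E_0}(x+is)}{g_{E_0}(x+iy)}\Big)^{L'}\phi^*(x,y),
\qquad x\in E_0,\quad0<y\le s .
\end{equation}

\begin{lemma}\label{lm}
If \eqref{P} holds, then so does \eqref{J}, with a constant which may also depend on $L'$.
\end{lemma}

\begin{proof}
Run the process with $\theta=0$, so that $G_n=g_{E_n}$. We shall prove that, for a large constant $\Lambda$,
\begin{equation}\label{star}
\{\phi>2\Phi_n\}\subset\css(E_n,\tau_n),\qquad1\le n<N .
\end{equation}

{\it Step 1. Setting.}
We drop the index $n$. By Lemma \ref{lp}(a), $v=(\phi-\Phi)_+$ is subharmonic and vanishes on $E$. Since $E\supset E_0$, the first bound in \eqref{bh}, applied to $g=g_E$ and the set $E_0$, shows that \eqref{P} remains true with $g$ in place of $g_{E_0}$.

Let $\phi(\l)>2\Phi(\l)$. Then $\l\notin E$, and $S:=v(\l)/g(\l)>\Phi(\l)/g(\l)$. Put $x_0=\re\l$, $r_j=10^j\dist(\l,E)$, $B_j=B(x_0,4r_j)$, and
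$$
m_j=\inf_{B_j\bsl E}\Phi/g,\qquad S_j=\sup_{B_j\bsl E}v/g .
$$
The numbers $m_j\in[0,S]$ decrease. The numbers $S_j\ge S$ increase, and they are finite by \eqref{bh}. Changing the order of integration, we get
$$
\Theta(\l)\ls\sum_{j\ge1}\Theta_j,\qquad
\Theta_j=\frac1{g^2(x_0+ir_j)}\int_{|t-x_0|\le r_j}g(t+i\tau(t))\,d\om(t).
$$
Fix $j$. The functions $w_1=\Phi-m_{j+1}g$ and $w_2=S_{j+1}g-v$ are nonnegative and superharmonic in $B_{j+1}\bsl E$.

{\it Step 2. A dichotomy.}
Let $|t-x_0|\le r_j$ and $\tau(t)>0$. Choose $(x,y)\in\Sigma$ with $y-|t-x|>\tau(t)/2$. Then $g(t+i\tau(t))\ls g(t+iy)\asymp g(x+iy)$. Since $v(\l)>0$, Lemma \ref{lp}(a) gives $5y\le|\l-x|\le2r_j+y$. So $y\le r_j/2$.

Suppose first that $\Phi(x+iy)\ge\sqrt\Lambda\,S\,g(x+iy)$. By \eqref{bh}, $\Phi\gs\sqrt\Lambda\,Sg$ in $B(x,2y)$. As $m_{j+1}\le S$ and $\Lambda$ is large,
\begin{equation}\label{alt1}
w_1\gs\sqrt\Lambda\,Sg\ \text{ in }B(t,y)\subset B_j,\qquad g(t+i\tau(t))\ls g(t+iy).
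\end{equation}

In the opposite case, $\phi^*(x,y)\le\Lambda^{-1/2}S\,g(x+iy)$. Put $\Gamma_j=(c\sqrt\Lambda\,S_{j+1}/S)^{1/L'}$, where $c$ is a small constant. For large $\Lambda$ we have $\Gamma_j\ge2$. Define $s$ by $g(x+is)=\Gamma_j\,g(x+iy)$; then $s\ge2y$. By \eqref{bh} and \eqref{P},
$$
v/g\ls\Gamma_j^{L'}\Lambda^{-1/2}S=c\,S_{j+1}\qquad\text{in }B(x,s)\bsl E .
$$
We fix $c$, independently of $\Lambda$, so that $v\le S_{j+1}g/2$ in $B(x,s)$. By the definition of $S_{j+1}$ this disk cannot contain $B_{j+1}$, so $s\le42r_j$. Hence
\begin{equation}\label{alt2}
w_2\ge\tfrac12S_{j+1}g\ \text{ in }B(t,s/14)\subset B_j,\qquad
g(t+i\tau(t))\ls\Gamma_j^{-1}g(t+is/14).
\end{equation}

{\it Step 3. Summation over scales.}
Apply Lemma \ref{lw} with $r=4r_j$ twice: to a multiple of $w_1$ and the union of the disks in \eqref{alt1}, and to a multiple of $w_2$ and the union of the disks in \eqref{alt2}. The infima of $w_1/g$ and $w_2/g$ in $B_j\bsl E$ are $m_j-m_{j+1}$ and $S_{j+1}-S_j$. We obtain
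$$
\Theta_j\ls\frac{m_j-m_{j+1}}{\sqrt\Lambda\,S}+\frac{S_{j+1}-S_j}{\Gamma_jS_{j+1}}\,.
$$
Therefore
$$
\Theta(\l)\ls\Lambda^{-1/2}+\Big(\frac S{\sqrt\Lambda}\Big)^{1/L'}\int_S^\infty\frac{du}{u^{1+1/L'}}
=\Lambda^{-1/2}+L'\Lambda^{-1/(2L')} .
$$
This proves \eqref{star} for a suitable $\Lambda$, which we now fix.

{\it Step 4. Summation over $n$.}
For $x\in E_n$ let $\rho=\tau_n(x)+\delta(x)$ and $D_x=B(x+2i\rho,\rho)$. In $D_x$ we have $\rho<\delta<4\rho$, so $M(x+i\tau_n(x))\ls\nu(D_x)$ by \eqref{mm}. If $z\in D_x$, then $\tau_n(a_z)\le\tau_n(x)+|x-a_z|<3\delta(z)$. By \eqref{g1}, $\om_{E_n}\{x:z\in D_x\}\le2G_n(z)$. Thus
$$
\ce(E_n,\tau_n)\ls\int_{\{\tau_n(a_z)<3\delta(z)\}}G_n(z)\,d\nu(z).
$$
Lemma \ref{lp}(b) and \eqref{pe2} now give $\eps\sum_{1\le n<N}\ce(E_n,\tau_n)\ls\int\phi\,d\nu$.

For $\l\in Z$ let $m\le N$ be the first index with $\phi(\l)\le2\Phi_m(\l)$. By \eqref{star}, $\l\in\css(E_n,\tau_n)$ for $1\le n<m$. So \eqref{B} yields
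$$
\sum_{\l\in Z}\phi(\l)\le2\eps\sum_{\l\in Z}G_0(\l)+2K\eps\sum_{1\le n<N}\ce(E_n,\tau_n).
$$
It remains to let $\eps\to0$.
\end{proof}

Condition \eqref{P} may fail where $E_0$ is thin. The following functions always satisfy it.

\begin{lemma}\label{lf}
There is an absolute $\theta_0\in(0,1/8]$ with the following property. If $(E,\tau)$ is a finite-band cover and $\phi$ is the Green function of $\bbc\bsl T(E,\theta_0\tau)$ with pole at infinity, then \eqref{P} holds with $E_0=E$ and $L'=L$.
\end{lemma}

\begin{proof}
Choose points $x_j$, with $s_j=\tau(x_j)>0$, so that the intervals $|x-x_j|\le s_j/10$ cover $\{\tau>0\}$ and the disks $B(x_j,s_j/2)$ have bounded overlap. Let $\chi_j\ge0$ be a smooth symmetric function, supported in $B(x_j,s_j/2)$ and equal to $1$ in $B(x_j,s_j/4)$, with $|\Delta\chi_j|\ls s_j^{-2}$. Put
$$
w=g^2-c\sum_jg^2(x_j+is_j)\,\chi_j .
$$
Since $\Delta g^2=2|\nabla g|^2$ off $E$, \eqref{g2} shows that $w$ is subharmonic off $E$ for a small absolute $c$. Also $w=g^2$ for $|y|\ge\tau(x)$. If $|x-x_j|\le s_j/10$ and $|y|\le\theta_0\tau(x)$, then $\chi_j=1$ and $g\ls\theta_0\,g(x_j+is_j)$. So, for small $\theta_0$, the continuous function $w_+$ vanishes on $T(E,\theta_0\tau)$.

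Let $\tau(x)\le y\le s$. Lemma \ref{lc}, applied with $r=2s$ to $w_+$ and a multiple of $\phi$, gives $g^2(x+iy)\ls g^2(x+is)\,\phi(x+iy)/\phi(x+is)$. Therefore
$$
\sup_{B(x,s)}\phi\ls\phi(x+is)\ls\Big(\frac{g(x+is)}{g(x+iy)}\Big)^2\phi^*(x,y).
$$
For $y\le s\le\tau(x)$ we have $g(x+is)/g(x+iy)\asymp s/y$, and \eqref{P} follows from \eqref{pe1}. For $y<\tau(x)<s$, use the last display with $\tau(x)$ in place of $y$, and then \eqref{pe1}.
\end{proof}

\noindent
{\it Proof of Proposition \ref{p1}.}
In the setting of Theorem \ref{t1}, run the process for $\phi$ with $\theta=\theta_0$ and $\Lambda=\Lambda_0$. By Lemmas \ref{lm} and \ref{lf}, inequality \eqref{J} holds for each $G_n$, $1\le n<N$. If $G_n(z)>0$, then $\theta_0\tau_n(a_z)\le|y|+|x-a_z|<2\delta(z)$. By Lemma \ref{lp},
\begin{align*}
\sum_{\l\in Z}\phi(\l)-\eps\sum_{\l\in Z}G_0(\l)&\ls K\eps\sum_{1\le n<N}\int G_n\,d\nu\\
&\ls K\int\phi^*\big(a_z,2\delta(z)/\theta_0\big)\,d\nu(z).
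\end{align*}
Now use \eqref{pe2} and let $\eps\to0$.

In the setting of Theorem \ref{t2}, let $m=\max_{|z|\le5}\phi$. Then $m\ls\int\phi\,d\nu$. Replace $\phi$ by the test function equal to $5m\log(|z|/4)$ for $|z|\ge5$, and to $\max\{\phi,5m\log(|z|/4)\}$ for $|z|\le5$. Its values on $Z$ do not change, and $\int\phi\,d\nu$ grows by a bounded factor.

The new function satisfies \eqref{P} with $E_0=\fe$ and $L'=2\kk L$. For $y\le s\le1$ this follows from \eqref{th2} and \eqref{pe1}. For $1\le y\le s$ it follows from $\phi^*(x,y)\asymp m\log(1+y)\asymp m\,g(x+iy)$. The remaining case is a combination of these two.

Run the process with $\theta=0$, but keep $E_n=T_n=\fe$ and $G_n=g_\fe$ for all $n$. The proofs of Lemmas \ref{lp} and \ref{lm} are unchanged. If $\tau_n>1$ at some point, then $\phi\le\Phi_n$ on $Z$ by Lemma \ref{lp}(a), so such $n$ do not occur among the indices $1\le n<m$ in Step 4. Thus \eqref{B} is needed only for the pairs allowed in Theorem \ref{t2}.
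\hfill$\Box$

\section{From test functions to analytic functions}\label{s4}

We use two known theorems. Let $D\subset\bc$ be a domain with $0\in D$.
\begin{itemize}
\item (Poletsky \cite{pol}.) If $\psi$ is continuous in $D$, its largest subharmonic minorant at $0$ equals $\inf\int_\bt\psi\circ h\,dm$. Here $h$ runs over the analytic maps of the closed unit disk into $D$ with $h(0)=0$, and $m$ is the normalized length on the unit circle $\bt$.
\item (Ohsawa \cite{oh}; see also \cite[Theorem 3.8]{bl}.) If $v$ is subharmonic in $D$ and $v(0)=0$, there is an analytic function $F$ in $D$ with $F(0)=1$ and
\begin{equation}\label{ot}
\int_D|F|^2e^{-2v}(1+|z|^2)^{-2}dA\le C,
\end{equation}
where $C$ is absolute.
\end{itemize}
We apply both in the coordinate $1/z$, which preserves the measure $(1+|z|^2)^{-2}dA$.

We also need the classical bound for canonical products. Let $l=\lfloor p+q\rfloor+1$. If a sequence $Y$ has at most $KR^{-p-q}$ points in $\{|\z|>R\}$ for each $R>0$, then
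\begin{equation}\label{can}
\log\Big|\prod_{\z\in Y}\big(1-(\z/\l)^l\big)\Big|\ls K|\l|^{-p-q}\le KM(\l).
\end{equation}

\begin{lemma}\label{li}
Let $f_1$ be analytic in $\oo$, with $f_1(\infty)=1$ and $\log|f_1|\le KM$ for $|\l|\le4$. Then some $f\in\ca_{CK}$ has the same zeros in $\{|\l|\le3\}$.
\end{lemma}

\begin{proof}
We have $\log|f_1|\ls K$ for $|\l|\ge2$. By Jensen's formula $f_1$ has $\ls K$ zeros $\z$ with $|\z|>3$. Divide $f_1$ by the corresponding factors $1-\z/\l$, each of modulus at least $1/2$ for $|\l|\le2$. The quotient $f_2$ satisfies $\log|f_2|\ls K(M+1)$. For $|\l|>3$ we have $\log f_2=\sum_{j\ge1}c_j\l^{-j}$, where $|c_j|\ls3^jK$ by Carath\'eodory's inequality. Take $f=f_2\exp(-\sum_{j\le p+q}c_j\l^{-j})$.
\end{proof}

In view of Proposition \ref{p1}, the next statement completes the proof of Theorems \ref{t1} and \ref{t2}.

\begin{proposition}\label{p2}
Let $Z$ satisfy \eqref{J} for all test functions. If $p>0$, then $Z\subset Z_f$ for some $f\in\ca_{C(K+1)}$. The same holds for $p=0$ and a finite-band set $\fe$, with $C$ depending on $\fe$.
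\end{proposition}

\begin{proof}
Put $M_1=M+d_e^{-p-q}\le2M$. The functions $\log M$ and $-\log d_e$ are subharmonic and locally Lipschitz in $\{\delta>0\}$, and $|\nabla d|=|\nabla d_e|=1$ almost everywhere. Hence $M_1$ is subharmonic in $\{\delta>0\}\cup\{\infty\}$, and
$$
\Delta M_1\ge\Big(M\big(p/d-q/d_e\big)_+^2+(p+q)^2d_e^{-p-q-2}\Big)dA\gs\nu .
$$
For small $t>0$ let $\oo_t=\{d>t\}\cup\{\infty\}$, which is a domain, and put
$$
P(z)=\prod_{\z\in Z\cap\oo_t}\Big(1-\frac\z z\Big),\qquad
u(z)=\sum_{\z\in Z\cap\oo_t}\log\frac{\max\{|z-\z|,t/2\}}{|z|}\ge\log|P(z)| .
$$

Let $h$ be a nonconstant analytic map of the closed unit disk into $\oo_t$, with $h(0)=\infty$. Its counting function
$$
\phi(\z)=\sum_{h(w)=\z}\log\frac1{|w|}=\int_\bt\log|1-\z/h|\,dm
$$
is a test function which vanishes off $\oo_t$. By Jensen's formula, $2\pi\int V\circ h\,dm=\int\phi\,\Delta V$ for every $V$ subharmonic in $\oo$ with $V(\infty)=0$. The mean $\phi_t$ of $\phi$ over circles of radius $t/2$ is also a test function, and $\int\phi_t\,d\nu\ls\int\phi\,d\nu$. So
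$$
\int_\bt u\circ h\,dm=\sum_{\z\in Z\cap\oo_t}\phi_t(\z)\ls K\int\phi\,d\nu\ls K\int_\bt M_1\circ h\,dm .
$$
By Poletsky's theorem, for a suitable constant $C_1$, the largest subharmonic minorant $v$ of $C_1KM_1-u$ in $\oo_t$ satisfies $v(\infty)=0$.

Let $p>0$. Take $F$ as in \eqref{ot} for $D=\oo_t$, with $F(\infty)=1$, and put $f_t=PF$. Then
$$
\int_{\oo_t}|f_t|^2e^{-4C_1KM}(1+|z|^2)^{-2}dA\le C .
$$
The mean value inequality in $B(z,d(z)/2)$ gives
\begin{equation}\label{ft}
\log|f_t(z)|\ls(K+1)M(z),\qquad|z|\le4,\quad d(z)>2t,
\end{equation}
since $\log(C/d)\ls M$ there.

Let $p=0$, and let $\fe$ be a finite-band set. Since $-u$ is superharmonic and $v$ is maximal, $v-C_1KM_1$ majorizes its Poisson integral in every disk. So the Riesz measure $\sigma$ of $v$ is at most that of $C_1KM_1$. Put $v_1(z)=\int\log|1-\z/z|\,d\sigma(\z)$. Then $v_1$ and $C_1KM_1-v_1$ are subharmonic in $\bbc\bsl e$. Take $F$ as in \eqref{ot} for $v_1$ and $D=\bbc\bsl e$. The mean value inequality for $|F|^2e^{2(C_1KM_1-v_1)}$ in $B(z,d_e(z)/2)$ gives $\log|F|\le v_1+C(K+1)M$ for $|z|\le4$. The function $v-v_1$ is harmonic in $\oo_t$. By adding a combination of the harmonic measures of the bands, with coefficients bounded in terms of $\fe$, we can make its conjugate periods multiples of $2\pi$. This produces an analytic function $H$ in $\oo_t$ with $H(\infty)=1$ and $\log|H|\le v-v_1+C(\fe)$. Now $f_t=PFH$ satisfies \eqref{ft}, with a constant depending on $\fe$.

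In both cases a subsequence of $f_t$ converges in $\oo$ as $t\to0$. The limit vanishes on $Z$ and equals $1$ at infinity. Lemma \ref{li} gives a function in $\ca_{C(K+1)}$ which vanishes on $Z\cap\{|\l|\le3\}$. Inequality \eqref{J} for $\phi=\log^+(2|z|/R)$, $R\ge3$, shows that $Z$ has $\ls KR^{-p-q}$ points in $\{|\l|>R\}$. It remains to multiply by the product \eqref{can} with $Y=Z\cap\{|\l|>3\}$.
\end{proof}

\section{Applications: explicit conditions and exact exponents}\label{s5}

\noindent
{\it Proof of Corollary \ref{c3}.}
If \eqref{W} holds, the mean value inequality in the disks $B(\z,d(\z)/10)$, $\z\in Z$, gives \eqref{J}. By Proposition \ref{p2}, condition \eqref{W} is sufficient for every $p>0$.

Let $p>1$ and $f\in\ca_K$. Theorem \ref{t1}(i) is invariant under real affine maps and does not use our normalization of $\fe$. So assume that $\re\l=0$ and $d(\l)=1$. Put $b=1/4$ if $|\l|\le1/2$, and $b=0$ otherwise. Fix $\eps>0$ with $\eps(p+q)<p-1$. For large $R$ take the cover
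$$
E=\{x:b\le|x|\le R\},\qquad\tau(x)=c\min\{\dist(x,\br\bsl E),(1+|x|)^{1-\eps}\}.
$$
Here $\pi\om'(x)=|x|\,((x^2-b^2)(R^2-x^2))^{-1/2}$ and $g(x+is)\ge\log(1+s/R)$. For $|\z-\l|<1/8$ we get $g(\z)\gs1/R$ and $k(\z,x)\ls R^2(1+|x|)^{-2}$. By \eqref{g2},
$$
\Theta(\z)\ls\int_E\frac{\tau(x)\,(R\om'(x))^2}{(1+|x|)^2}\,dx\ls c .
$$
We fix $c$ so that these points $\z$ lie in the star. For $x\in E$ with $|x|\le R/2$, and $z=x+i\tau(x)$, we have $d(z)\gs(1+|x|)^{1-\eps}$, and so $d_e(\l)\ls(1+|x|)^\eps d_e(z)$. Hence $M(z)\ls M(\l)(1+|x|)^{\eps(p+q)-p}$. The part $|x|>R/2$ contributes $O(R^{-p})$ to $\ce$. Thus $\limsup_{R\to\infty}R\,\ce(E,\tau)\ls M(\l)$, and \eqref{W} follows, with $CK$ in place of $K$.
\hfill$\Box$

\medskip
From now on $\fe$ is a finite-band set, and constants may depend on $\fe$ and on the exponents.

\medskip\noindent
{\it Proof of Corollary \ref{c1}.}
It is classical that $\om'\asymp d_e^{-1/2}$ on $\fe$, and that $g\asymp d/\sqrt{d_e}$ on bounded sets. So $k(\l,x)\asymp(|\l-x|+d_e(x))/|\l-x|^2$ for $|\l|\le3$ and $x\in\fe$. Hence $\ce(\fe,\tau)$ and $\Theta(\l)$ are comparable to the integrals in \eqref{fb1} and \eqref{fb2}. Replacing $\tau$ by $c\tau$, $c<1$, multiplies the first integral by at most $c^{-p-q}$, and the second by at most $\sqrt c$. So the value of the threshold in \eqref{fb2} is immaterial, and Theorem \ref{t2} applies. The finitely many points with $|\l|>3$ affect only the value of $K$, by \eqref{can} and because the integral in \eqref{fb1} is bounded below.
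\hfill$\Box$

\medskip\noindent
{\it Proof of Corollary \ref{c2}.}
Denote the weight in \eqref{gk} by $W$. Suppose that the exponents are in the stated range, and let $f\in\ca_K$. By Jensen's formula $f$ has $\ls KR^{-p-q}$ zeros in $\{|\l|>R\}$, $R\ge3$. As $\gamma<p+q$, the zeros with $|\l|>3$ contribute $\ls K$.

Put $\xi=0$ if $p+q<1/2$. Otherwise choose $\xi$ with $p+q-1/2<\xi<\beta-1/2$. For $0<s,t\le1$ and small $c,\eps>0$ let
$$
\tau=ct\,d_e^{1+\eps}+\tfrac12(cs-d_e)_+,\qquad
X_{s,t}=\{|\l|\le3:\ d_e(\l)\ge s,\ d(\l)\ge t\,d_e(\l)\}.
$$
Let $\l\in X_{s,t}$. The part of the integral \eqref{fb2} over $\{d_e\le cs\}$ is $\ls c$. The rest is
$$
\ls ct\int_\fe\Big(|\l-x|^{\eps-1}+\frac{d_e(\l)}{|\l-x|^2}\Big)dx
\ls ct\Big(\frac1\eps+\frac{d_e(\l)}{d(\l)}\Big)\ls\frac c\eps\,.
$$
So $X_{s,t}\subset\css(\fe,\tau)$ for a suitable $c=c(\eps)$. If $\eps$ is small enough, Theorem \ref{t2} gives
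$$
\sum_{Z_f\cap X_{s,t}}\frac d{\sqrt{d_e}}
\ls K\Big(s^{\frac12-p-q}+t^{-p}\int_{cs/2}^1x^{-p(1+\eps)-q-\frac12}dx\Big)\ls Kt^{-p}s^{-\xi}.
$$
For $|\l|\le3$ we have $W\asymp(d/\sqrt{d_e})\,(d/d_e)^{\alpha-1}d_e^{\beta-1/2}$. Summation over dyadic $t$ and $s$ proves \eqref{gk}. If $p=0$ we let $t\to0$ instead of summing over $t$, and if $\xi=0$ we let $s\to0$ instead of summing over $s$.

Conversely, assume \eqref{gk}. Let $J$ be the band with endpoint $0$. For $|\z|\le2$, $\z\notin\br$, let $b$ map $\bbc\bsl J$ conformally onto the unit disk, with $b(\z)=0$. The function $(b/b(\infty))^n$, $n=\lceil1/g_J(\z)\rceil$, is bounded uniformly in $\z$. Lemma \ref{li} and \eqref{gk} give $W(\z)\ls g_J(\z)$. Letting $\z$ tend vertically to $0$ and to the midpoint of $J$, we get $\beta\ge1/2$ and $\alpha\ge1$.

Next, take the product \eqref{can} in which each point $2^{-n}i$, $n\in\mathbb Z$, occurs $\lfloor K2^{n(p+q)}\rfloor$ times. Letting $K\to\infty$ in \eqref{gk}, we find that $\sum_n2^{n(p+q)}W(2^{-n}i)<\infty$. This means $\gamma<p+q<\beta$.

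Finally, let $p>0$. Take the points $2^{-n}(j+i)$, where $n\ge1$, $j\in\mathbb Z$ and $2^{-n}j$ lies in the middle third of $J$, each repeated $\lfloor2^{np}\rfloor$ times. This sequence satisfies \eqref{W}, so it is a part of a zero set, as noted in the proof of Corollary \ref{c3}. Hence $\sum_n2^{n(p+1-\alpha)}<\infty$, that is, $\alpha>p+1$.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{bl} B. Berndtsson, L. Lempert, A proof of the Ohsawa--Takegoshi theorem with sharp estimates, J. Math. Soc. Japan 68 (2016), 1461--1472.

\bibitem{bgk} A. Borichev, L. Golinskii, S. Kupin, A Blaschke-type condition and its application to complex Jacobi matrices, Bull. Lond. Math. Soc. 41 (2009), 117--123.

\bibitem{bgk2} A. Borichev, L. Golinskii, S. Kupin, On zeros of analytic functions satisfying non-radial growth conditions, Rev. Mat. Iberoam. 34 (2018), 1153--1176.

\bibitem{ds} D. De Silva, O. Savin, A short proof of boundary Harnack inequality, arXiv:1909.00062.

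\bibitem{fg} S. Favorov, L. Golinskii, Blaschke-type conditions in unbounded domains, generalized convexity and applications in perturbation theory, Rev. Mat. Iberoam. 31 (2015), 1--32.

\bibitem{gk} L. Golinskii, S. Kupin, A Blaschke-type condition for analytic functions on finitely connected domains. Applications to complex perturbations of a finite-band selfadjoint operator, J. Math. Anal. Appl. 389 (2012), 705--712.

\bibitem{ha} M. Hansmann, Variation of discrete spectra for non-selfadjoint perturbations of selfadjoint operators, Integral Equations Operator Theory 76 (2013), 163--178.

\bibitem{hk} W. K. Hayman, B. Korenblum, A critical growth rate for functions regular in a disk, Michigan Math. J. 27 (1980), 21--30.

\bibitem{kh} B. N. Khabibullin, Zero (sub)sets for spaces of holomorphic functions and (sub)harmonic minorants, arXiv:math/0412359.

\bibitem{kk} B. N. Khabibullin, F. B. Khabibullin, Necessary and sufficient conditions for zero subsets of holomorphic functions, arXiv:2012.12660.

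\bibitem{ko} B. Korenblum, An extension of the Nevanlinna theory, Acta Math. 135 (1975), 187--219.

\bibitem{ma} V. I. Matsaev, On the growth of entire functions that admit a certain estimate from below, Soviet Math. Dokl. 1 (1960), 548--552.

\bibitem{oh} T. Ohsawa, On the extension of $L^2$ holomorphic functions II, Publ. Res. Inst. Math. Sci. 24 (1988), 265--275.

\bibitem{pol} E. A. Poletsky, Plurisubharmonic functions as solutions of variational problems, Proc. Sympos. Pure Math. 52, Part 1 (1991), 163--171.

\bibitem{po} Ch. Pommerenke, Uniformly perfect sets and the Poincar\'e metric, Arch. Math. 32 (1979), 192--199.

\end{thebibliography}

\end{document}
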